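# The optimal independence ratio of nearly bipartite transitive graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite $d$-regular vertex-transitive graph, and put $\delta=d+\lambda_{\min}$. Harangi and Virág proved that the independence ratio of $G$ is at least $\frac12-\frac13\sqrt{d\delta}$. We remove the dependence on the degree and find the best constant: for every $d\ge3$, the smallest possible independence ratio is
$$\frac12-\Big(\frac{3}{4\sqrt2\,\pi}+o(1)\Big)\sqrt\delta\qquad(\delta\to0).$$
For small $\delta$, their bound for $3$-regular graphs holds unchanged in every degree. For each $d\ge4$ it is exactly optimal at infinitely many values of $\delta$. The lower bounds combine random eigenvectors with the Gaussian propeller inequality. The examples come from triangle groups and wreath products.

## 1. Introduction

### 1.1. Lower bounds from the minimum eigenvalue

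The *independence ratio* $\alpha(G)$ of a finite graph is the largest proportion of its vertices that span no edge. For a $d$-regular graph, $d\ge3$, with least adjacency eigenvalue $\lambda_{\min}$, we write
$$\delta=\delta(G)=d+\lambda_{\min}.$$
Bipartite graphs have $\delta=0$ and $\alpha=1/2$. We ask how far $\alpha$ can drop when $\delta$ is small and $G$ is vertex-transitive (*transitive* for short).

Harangi and Virág [2, Theorems 1 and 3] proved that transitive graphs satisfy
$$\alpha(G)\ge\tfrac12-\tfrac13\sqrt{d\delta},\tag{1}$$
and that for $d=3$
$$\alpha(G)\ge Q(\delta):=\frac12-\frac3{4\pi}\arccos\Big(1-\frac\delta4\Big).\tag{2}$$
Their independent set consists of the strict local maxima of a random eigenvector. When the graph is sufficiently symmetric, its expected density is an explicit function $q_d(\lambda_{\min})$, and $q_3(\delta-3)=Q(\delta)$. They conjectured that $q_d$ is a lower bound for all transitive graphs, at least near $-d$ [2, Conjecture 2.10].

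The bound $q_d$ has since been proved for arc-transitive graphs by Mulgund [11]; see also Jin, Li, Tan and Wang [5]. The latter authors also show that it can fail for transitive graphs of one fixed degree [5, Proposition 4.11]. We know of no earlier improvement of (1) for general transitive graphs.

**Theorem 1.** *Let $G$ be a finite transitive graph of any degree $d\ge3$.*

*(a) If $\delta\le1$, then*
$$\alpha(G)\ge\frac12-\frac9{16\pi}\arccos\Big(1-\frac{4\delta}9\Big)\ge\frac12-0.176\sqrt\delta .$$

*(b) There is an absolute constant $\delta_0>0$ such that $\alpha(G)\ge Q(\delta)$ whenever $\delta\le\delta_0$.*

*(c) For every $\delta$ we have $\alpha(G)\ge \dfrac{2}{\pi(\delta+2)}$.*

*In (a) and (b), $G$ contains two disjoint independent sets whose average density satisfies the bound.*

Note that (1) is vacuous for $\delta\ge3/4$. The proof of (a) and (b) keeps the independent set of [2]. Its density is governed by the maximum of Gaussian variables whose *total* variance is prescribed. This is the dual form of the propeller problem of Khot and Naor [6], which was recently solved [4, 13, 3]. Gaussian maxima play a similar role for vertex expansion in [7].

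### 1.2. Optimality

Let $\alpha_d(\delta)$ be the infimum of $\alpha(G)$ over finite $d$-regular transitive graphs with $\delta(G)\le\delta$. Put
$$c_*=\frac3{4\sqrt2\,\pi}=0.1688\ldots$$
The bounds in (a) and (b) are both $\frac12-(c_*+o(1))\sqrt\delta$. This cannot be improved in any degree.

**Theorem 2.** *For every $d\ge3$,*
$$\alpha_d(\delta)=\tfrac12-(c_*+o(1))\sqrt\delta\qquad\text{as }\delta\to0,$$
*and the error term is uniform in $d$.*

In particular, (2) is optimal to first order. For $d\ge4$ we also obtain exact values. For odd $L\ge3$ let $\delta_L=4-4\cos(\pi/L)$, so that $Q(\delta_L)=\frac12-\frac3{4L}$.

**Theorem 3.** *Let $d\ge4$ and let $L\ge3$ be odd. Then $\alpha_d(\delta)\le Q(\delta_L)$ for all $\delta>\delta_L$. Consequently, for all sufficiently large odd $L$,*
$$\lim_{\delta\downarrow\delta_L}\alpha_d(\delta)=\frac12-\frac3{4L}.$$

These results also settle the conjecture of [2] in each degree. It holds for $d=3$ by [2], and it fails in all other degrees.

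**Corollary 4.** *For every $d\ge4$ there are $d$-regular transitive graphs with $\lambda_{\min}$ arbitrarily close to $-d$ and $\alpha(G)<q_d(\lambda_{\min})$.*

Some questions remain. Our constant $\delta_0$ is not explicit, and we do not know whether (b) holds for all $\delta\le2$. On $[0,1]$, however, the bound in (a) is within $0.004$ of $Q$. Part (c) is optimal only up to the factor $2/\pi$, as the Cartesian products $K_k\,\square\,K_{m,m}$ show: they have $\delta=k-2$ and $\alpha\le1/k$.

### 1.3. Infinite graphs

Our proofs of (a) and (b) use only the eigenvector equation at one vertex. They therefore apply to the Gaussian wave functions of [2, Theorem 4]. By the approximation argument in [2, Section 3.3], both bounds hold on infinite transitive graphs in the following sense. If $\lambda_{\min}$ is the bottom of the spectrum, then there are factor of i.i.d. independent sets whose density is at least the stated bound minus any $\varepsilon>0$.

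## 2. Random eigenvectors in arbitrary degree

Following [2], let $(X_v)$ be a standard Gaussian vector in the eigenspace of $\lambda_{\min}$, scaled so that each $X_v$ has variance $1$. Let $I_+$ and $I_-$ be its sets of strict local maxima and minima. These are disjoint independent sets, each of expected density $q=P(v\in I_+)$. For (a) and (b) it suffices to bound $q$.

**Notation 2.1.** Write the values at $v$ and at its neighbors as $X=x\cdot Z$ and $Y_i=y_i\cdot Z$, where $Z$ is a standard Gaussian vector in $\mathbb R^{d+1}$ and $x,y_i$ are unit vectors. Then $\sum y_i=\lambda_{\min}x$. Write
$$y_i=-\cos\theta_i\,x+\sin\theta_i\,e_i,$$
with $\theta_i\in[0,\pi]$ and unit vectors $e_i\perp x$. The eigenvector equation becomes
$$\sum_i(1-\cos\theta_i)=\delta,\qquad\sum_i\sin\theta_i\,e_i=0.\tag{3}$$
If $\delta=0$, then $q=1/2$. Suppose that $0<\delta\le1$, so that $\theta_i\le\pi/2$. Put
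$$w_i=\tan(\theta_i/2)\,e_i,\qquad W_i=w_i\cdot Z,\qquad M=\max_iW_i .$$
By (3), a positive combination of the $W_i$ vanishes, so $M\ge0$. Since $x-y_i=(1+\cos\theta_i)(x-w_i)$, the event $v\in I_+$ is $X>M$. As $X$ is independent of $M$,
$$q=\tfrac12-E\,\Psi(M),\qquad\text{where }\Psi(t)=\frac1{\sqrt{2\pi}}\int_0^te^{-s^2/2}\,ds.\tag{4}$$
The function $q_d$ of [2] is the value of (4) when the $\theta_i$ are equal and the $e_i$ are the vertices of a regular simplex.

We need two known results. The first is the propeller inequality. It was proved in [4] in dimension three and in [13] in general. The equality case is due to Heilman; see [3, Theorems 1.1 and 1.3, Remarks 1.2 and 1.4].

**Theorem 2.2.** *Let $\Theta=\sqrt{9/(8\pi)}$. Every finite family of centered, jointly Gaussian variables satisfies*
$$E\max_iW_i\le\Theta\Big(\sum_i\operatorname{var}W_i\Big)^{1/2}.$$
*If equality holds and the family is not zero, then exactly three variables are nonzero, and they have equal variances and sum zero.*

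We also use its geometric form. Let $A_i$ be countably many disjoint events, and let $m_i$ be the orthogonal projection of $\mathbf 1_{A_i}$ onto a closed space of centered, jointly Gaussian variables. Then
$$\sum_i\|m_i\|_2^2\le\Theta^2.\tag{5}$$
Indeed, $\sum_{i\le k}\|m_i\|_2^2=E\sum_{i\le k}\mathbf 1_{A_i}m_i\le E\max(0,m_1,\dots,m_k)$, and Theorem 2.2 applies.

The second result is what the proof of (2) establishes [2, Section 2.1].

**Proposition 2.3.** *If $x,y_1,y_2,y_3$ are unit vectors with $y_1+y_2+y_3=(\delta-3)x$ and $0\le\delta\le1$, then $P(x\cdot Z>y_j\cdot Z\text{ for all }j)\ge Q(\delta)$.*

### 2.1. Explicit bounds

**Proof of Theorem 1(a).** Keep the angles $\theta_i$ and discard the indices with $\theta_i=0$. Choose the unit vectors $e_i\perp x$, with no further constraint, to maximize $E\Psi(\max(0,M))$. It suffices to bound this maximum. In this proof we project $Z$ onto $x^\perp$.

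Let $A_i$ be the convex cone on which $M>0$ and $i$ is the first index with $W_i=M$. By maximality, $e_i$ maximizes
$$e\mapsto E\big[\mathbf 1_{A_i}\Psi(\tan(\theta_i/2)\,e\cdot Z)\big]$$
on the unit sphere. If $A_i$ has positive measure, it follows that $E[\mathbf 1_{A_i}\Psi'(W_i)Z]$ is a positive multiple of $e_i$. Hence $e_i$ lies in the closure of $A_i$.

Put $\xi_i=e_i\cdot Z$. Up to a null set we therefore have $A_i=\{\xi_i\ge\zeta_i\}$, where $\zeta_i\in[0,\infty]$ depends only on the component of $Z$ orthogonal to $e_i$. (For a null cell take $\zeta_i=\infty$.) Let
$$p_i=E\,e^{-\zeta_i^2/2}=\sqrt{2\pi}\,E[\mathbf 1_{A_i}\xi_i].$$
Then $0\le p_i\le1$, and (5) gives $\sum p_i^2\le9/4$. Integrating first over $\xi_i$, we get
$$E[\mathbf 1_{A_i}\Psi(W_i)]=\int_0^{\tan(\theta_i/2)}E[\mathbf 1_{A_i}\xi_i\Psi'(s\xi_i)]\,ds=\int_0^{\tan(\theta_i/2)}\frac{E\,e^{-(1+s^2)\zeta_i^2/2}}{2\pi(1+s^2)}\,ds\le\frac{p_i\theta_i}{4\pi}.$$
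By Lemma A.1 of the Appendix, $\sum p_i\theta_i\le\frac94\arccos(1-4\delta/9)$. Together with (4), this gives the first inequality. The second holds because $\arccos(1-t)/\sqrt t$ is increasing and $\frac9{16\pi}\arccos\frac59<0.176$. ∎

**Proof of Theorem 1(c).** Let $n$ be the number of vertices and $z_v=\max(X_v,0)$. The Motzkin–Straus inequality [10] gives
$$\Big(\sum_vz_v\Big)^2\le\alpha(G)\,n\,\Big(\sum_vz_v^2+\sum_v\sum_{u\sim v}z_uz_v\Big).$$
The left side has expectation at least $n^2/(2\pi)$, and $Ez_v^2=1/2$. If $X_u$ and $X_v$ have correlation $-\cos\theta$, then
$$Ez_uz_v=\frac{\sin\theta-\theta\cos\theta}{2\pi}\le\frac{1-\cos\theta}4 .$$
To check the inequality, note that the left side minus the right side vanishes at $0$ and $\pi$, and has derivative $(\theta-\pi/2)\sin\theta/(2\pi)$. Taking expectations and using (3), we obtain $1/(2\pi)\le\alpha(G)(2+\delta)/4$. ∎

### 2.2. The exact bound near $-d$

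A nearly extremal configuration has three dominant vectors. We show that the other vectors reduce $q$ only to third order, while they use up $\delta$ to second order.

**Proof of Theorem 1(b).** Suppose that there is a sequence of configurations, of arbitrary degrees, with $\delta\to0$ and $q<Q(\delta)$. Order the vectors so that $|w_1|\ge|w_2|\ge\cdots$. We have
$$\sum|w_i|^2\sim\frac\delta2,\qquad \frac{EM}{\sqrt{2\pi}}\ge\frac12-q>\frac12-Q(\delta)\sim\frac{\Theta\sqrt{\delta/2}}{\sqrt{2\pi}}.$$
Lemma A.2 of the Appendix now gives, for distinct $j,k\le3$,
$$|w_j|^2\sim\delta/6,\qquad w_j\cdot w_k\sim-\delta/12,\qquad\sum_{i>3}|w_i|^2=o(\delta).$$

The Gram matrix of the three vectors $x-w_j$ therefore has eigenvalues asymptotic to $3,\delta/4,\delta/4$, and the average of these vectors is $x+o(\sqrt\delta)$. Let $H$ be their span, and let $x'$ be the component of $x$ orthogonal to $H$. Then
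$$\Delta:=|x'|^2+\sum_{i>3}|w_i|^2=o(\delta).$$
Put $U_i=X-W_i$ and $q'=P(U_1,U_2,U_3>0)$.

First we compare $q$ with $q'$. Uniformly in $i>3$,
$$x-w_i=\sum_{j\le3}\big(\tfrac13+o(1)\big)(x-w_j)+z_i,\qquad z_i\perp H,\quad|z_i-x'|\le|w_i|.$$
Let $J=\max_{i>3}|z_i\cdot Z|$, with $J=0$ if $d=3$. This variable is independent of $(U_1,U_2,U_3)$, and $EJ^3=O(\Delta^{3/2})$. If $U_1,U_2,U_3>0$ but some other $U_i\le0$, then $U_1,U_2,U_3\in(0,4J]$. The joint density of these three variables is $O(1/\delta)$, so
$$q\ge q'-O(\Delta^{3/2}/\delta).\tag{6}$$

Next we bound $q'$. Let $u_j=(x-w_j)/|x-w_j|$ for $j\le3$, and let $\rho\in[1,3]$ be the top eigenvalue of $\sum_ju_ju_j^{\mathsf T}$. The $u_j$ have positive inner products. By Perron's theorem there is a unit top eigenvector $\hat x$ with all $u_j\cdot\hat x>0$.

The unit vectors $\hat y_j=\hat x-2(u_j\cdot\hat x)u_j$ sum to $(3-2\rho)\hat x$, and $\hat x-\hat y_j$ is a positive multiple of $u_j$. So Proposition 2.3 gives $q'\ge Q(6-2\rho)$. Moreover,
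$$\sum_{j\le3}\cos^2(\theta_j/2)=\sum_{j\le3}(u_j\cdot x)^2\le\rho(1-|x'|^2).$$
Since $2\sum_i\sin^2(\theta_i/2)=\delta$ and $2\sin^2(\theta_i/2)\ge|w_i|^2$, this yields $6-2\rho\le\delta-\Delta$.

Finally, $Q'(t)\le-c_*/(2\sqrt t)$, so (6) gives
$$q-Q(\delta)\ge\frac\Delta{\sqrt\delta}\Big(\frac{c_*}2-O\big(\sqrt{\Delta/\delta}\big)\Big).$$
The right side is eventually nonnegative, a contradiction. ∎

## 3. Transitive graphs with small independence ratio

We construct $3$-regular graphs $G$ and pass to higher degrees using $G\,\square\,K_{d-3,d-3}$. This product is transitive and $d$-regular. It has the same $\delta$ as $G$, and its independence ratio is at most $\alpha(G)$.

To make our examples finite we use property FD of Lubotzky and Shalom [8, Theorems 2.2 and 2.8]. This property passes to groups containing a given one with finite index; see [1, Section 5]. We need the following form.

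**Theorem 3.1.** *Suppose that a finitely generated group has a subgroup of finite index that is free or is the fundamental group of a closed orientable surface. Let $\pi$ be an orthogonal representation of the group, and $x$ a unit vector. Then $g\mapsto\langle x,\pi(g)x\rangle$ is a pointwise limit of functions $g\mapsto\langle x',\pi'(g)x'\rangle$, where each $\pi'$ is a finite-dimensional orthogonal representation with finite image and each $x'$ is a unit vector.*

### 3.1. Maps with odd faces

**Proof of Theorem 3.** The triangle group $\langle r,s\mid r^3,s^2,(rs)^L\rangle$ is finite for $L=3,5$ and is a cocompact Fuchsian group for $L\ge7$. So Theorem 3.1 applies to it.

Let $r$ act on $\mathbb R^3$ by rotation through $2\pi/3$ about a unit vector $x$. Let $s$ act by the half-turn about an axis at angle $\psi$ from $x$, where $\cos^2\psi=\delta_L/6$. The trace of $rs$ is
$$3\cos^2\psi-1=1+2\cos(\pi-\pi/L).$$
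Since $L$ is odd, $(rs)^L=1$, and we have a representation. In it $3\langle x,sx\rangle=\delta_L-3$, and $srs$ does not fix $x$.

Approximate this representation by one with finite image $\Gamma$, and replace $x'$ by its normalized projection onto the vectors fixed by $r$. Then $3\langle x',sx'\rangle$ is as close to $\delta_L-3$ as we wish, and $srs\notin\langle r\rangle$ in $\Gamma$.

Let $G$ be the graph on the cosets $g\langle r\rangle$ in which $g\langle r\rangle$ is adjacent to $gr^js\langle r\rangle$ for $j=0,1,2$. It is a simple $3$-regular transitive graph. The vector-valued test function $g\langle r\rangle\mapsto gx'$ shows that $\lambda_{\min}\le3\langle x',sx'\rangle$. The group $\Gamma$ is transitive on *cherries*, that is, on unordered pairs of edges with a common endpoint. The vertices $(rs)^j\langle r\rangle$ form a closed non-backtracking walk of length $L$.

Let $I_1,I_2$ be disjoint independent sets in $G$, of total density $\tau$. Orient the edges away from $I_1$ and towards $I_2$, and orient the remaining edges arbitrarily. Call a cherry *directed* if one of its edges enters its center and the other leaves it. An odd closed walk contains a directed cherry. Averaging over the translates of our walk, we see that at least a fraction $1/L$ of all cherries are directed.

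No directed cherry is centered in $I_1\cup I_2$, and at most two of the three cherries at any other vertex are directed. Hence $\frac23(1-\tau)\ge1/L$, that is, $\tau/2\le Q(\delta_L)$.

A perfect matching of $K_{d-3,d-3}$ splits $G\,\square\,K_{d-3,d-3}$ into copies of $G\,\square\,K_2$. An independent set meets each copy in two disjoint independent sets of $G$. So the product has independence ratio at most $Q(\delta_L)$. The last assertion of the theorem follows from Theorem 1(b). ∎

### 3.2. The 3-regular case: construction

In degree three there is no spare edge to force two disjoint sets, so we need a different example. It is a Cayley graph that imitates the hexagonal lattice. Auxiliary generators create short odd cycles. We hide them in a few coordinates of a wreath product, in the manner of B. H. Neumann and H. Neumann [12].

Let $e_a,e_b,e_c$ be unit vectors in the plane with sum zero. For $s\in\{a,b,c\}$, let $s$ also denote the half-turn $p\mapsto e_s-p$. These half-turns generate a group $A$. Its even words form a translation lattice $T$ with basis $u=ac$, $v=bc$. Conjugation by any other element of $A$ inverts $T$. Put $\mathcal T=\{u,v,uv^{-1}\}$.

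Fix a small $\sigma>0$ that is a rational multiple of $\pi$. Define $\vartheta$ by $\cos\vartheta=(1+2\cos\sigma)/3$, and let $r$ be the least even integer with $r\vartheta\ge\pi/2$. Note that
$$r\sigma\to\frac\pi2\sqrt{3/2}\qquad\text{as }\sigma\to0.\tag{7}$$
Let $\Lambda$ be the free product of $A$ with groups of order two generated by $k_{t,j}$, for $t\in\mathcal T$ and $0\le j\le r+1$. We call $a,b,c$ and the $k_{t,j}$ the *basic involutions*.

**Lemma 3.2.** *For each $n\ge1$ there are an orthogonal representation $\pi$ of $\Lambda$ with finite image and a unit vector $x$ such that*
$$\langle x,\pi(k)x\rangle\ge1-\frac{\sigma^2}{9n^2}\tag{8}$$
*for every basic involution $k$, and such that for each $t\in\mathcal T$*
$$\pi\big(k_{t,r+1}\,h_t\,k_{t,0}\,h_t^{-1}\big)=-\mathrm{Id},\qquad\text{where }h_t=k_{t,1}t^n\cdots k_{t,r}t^n.\tag{9}$$

**Proof.** Put $\omega=2\sigma/(3n)$. For a point $p$ of the plane let
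$$x_p=3^{-1/2}\big(e^{i\omega e_s\cdot p}\big)_{s\in\{a,b,c\}}\in\mathbb C^3=\mathbb R^6.$$
Diagonal matrices and complex conjugation give an orthogonal representation $\pi$ of $A$ with $\pi(g)x_p=x_{g(p)}$. Its image is finite because $\sigma/\pi$ is rational. For $x=x_0$, inequality (8) is strict for $a,b,c$, and $\langle x,\pi(t^n)x\rangle=\cos\vartheta$ for $t\in\mathcal T$.

Choose unit vectors $y_0=x,y_1,\dots,y_r$ with consecutive angles $\vartheta$ and $y_r\perp x$. Such a chain is obtained by bending a geodesic of length $r\vartheta$ at its midpoint.

Fix $t$. Suppose that the image $h$ of $k_{t,1}t^n\cdots k_{t,j}t^n$ takes $x$ to $y_j$. Both $\pi(t^n)x$ and $h^{-1}y_{j+1}$ make angle $\vartheta$ with $x$. Let $\pi(k_{t,j+1})$ be the reflection that exchanges them, or the identity if they coincide. It fixes $x$. Continuing in this way, we get $\pi(h_t)x=y_r$.

Let $\pi(k_{t,0})$ be the reflection in the hyperplane orthogonal to $\pi(h_t)^{-1}x$. It also fixes $x$, and $\pi(h_tk_{t,0}h_t^{-1})x=-x$.

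So far we have a representation of the free product of the finite group $\pi(A)$ with groups of order two. This free product is virtually free. By Theorem 3.1 we may replace the representation by a close approximation with finite image. Then define $\pi(k_{t,r+1})=-\pi(h_tk_{t,0}h_t^{-1})$. The image remains finite, (9) holds, and (8) holds if the approximation is close enough. ∎

We now enlarge $\Lambda$. The alternating group $A_5$ acts $2$-transitively on six points. For a basic involution $k$, let $k_{ij}\in\Lambda^6$ equal $k$ in coordinates $i,j$ and $1$ elsewhere. Let $P\le\Lambda^6\rtimes A_5$ be generated by $A_5$ and all the $k_{12}$.

The group $P$ contains the diagonal copy of $\Lambda$, which we identify with $\Lambda$. It is normally generated by $A_5$, because $k_{12},k_{13},k_{23}$ are conjugate under $A_5$ and $k_{12}=k_{13}k_{23}$. The representation $\pi$ extends to $P$ on the sum of six copies of the space. Replace $x$ by $(x,\dots,x)/\sqrt6$. Then (8) and (9) remain true, and (8) also holds for the $k_{12}$ and for the elements of $A_5$.

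Let $B$ be a cycle of length $2m$ whose edges are colored alternately $a$ and $b$, with a loop of color $c$ at each vertex. Write $zs$ for the other end of the $s$-edge at $z$. The permutations $a,b$ of $B$ generate a dihedral group $D$ of order $2m$.

Fix an integer $R\ge1$. In an arc $K\subset B$ choose the following *sites*, at distance more than $2R+2$ from each other and from $B\setminus K$:

- for each basic involution $k$, one vertex, whose loop is labeled $k_{12}$;
- one triple $z_0,z_0a,z_0ab$, whose loops are labeled by three involutions generating $A_5$.

The length of $K$ depends only on $\sigma$ and $R$, and $m$ will be much larger. An edge or loop with no endpoint in $K$ is *active*, and is labeled by its color, viewed as an element of $A$. All remaining labels are $1$. Write $\lambda(z,s)$ for the label of the $s$-edge at $z$.

Let $W=P^B\rtimes D$. We view its elements as permutations $(g,z)\mapsto(gw_z,zp)$ of $P\times B$, acting on the right. We call $w_z$ the *coordinates* of $w$, and $p\in D$ its *position*. For $g\in P$ and $S\subset B$, let $g_S\in P^B$ equal $g$ on $S$ and $1$ elsewhere; we write $g_z$ for $g_{\{z\}}$. Define three involutions in $W$ by
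$$\hat s:(g,z)\mapsto(g\lambda(z,s),zs),\qquad s\in\{a,b,c\}.$$
The $z$-coordinate of a word in the $\hat s$ is the product of the labels along the corresponding walk from $z$.

**Lemma 3.3.** *Every element of $W$ is a word of even length in $\hat a,\hat b,\hat c$.*

**Proof.** Let $W^+$ be the group of even words. It is normalized by each $\hat s$.

The elements $\hat c$, $\hat a\hat c\hat a$ and $\hat a\hat b\hat c\hat b\hat a$ lie in $P^B$. Their $z$-coordinates come from the loops at $z$, $za$ and $zab$. For $z=z_0$ these coordinates generate $A_5$. For any other $z$ they generate a subgroup of $A$ or a group generated by at most two involutions, and such groups are metabelian. So the second derived subgroup of the group generated by these three elements is $A_5$, placed in coordinate $z_0$. It lies in $W^+$.

Consider a walk that goes inside $K$ from $z_0$ to a vertex of a site, traverses its loop, and returns. The corresponding word fixes $z_0$, and its $z_0$-coordinate is the label of that loop. These labels generate $P$. By conjugation, $W^+$ contains the normal closure of $A_5$ in coordinate $z_0$, which is all of $P$.

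By transitivity on $B$, we get $P^B\le W^+$. In particular $\hat c\in W^+$, so $W^+$ contains $\hat a$ and $\hat b$ too. Hence it maps onto $D$, and $W^+=W$. ∎

Represent $w\in W$ by the block matrix that has $\pi(w_z)$ in block $(z,zp)$. The image is a finite group $\Gamma_n$, which contains $-\mathrm{Id}$ by (9). Let $G_n$ be the Cayley graph of $\Gamma_n$ with generators $-\hat a,-\hat b,-\hat c$. These are distinct involutions, so $G_n$ is $3$-regular.

Let $\mathbf x=(x,\dots,x)/\sqrt{2m}$. By (8), the test function $g\mapsto g\mathbf x$ gives
$$\delta(G_n)\le\sum_s\big(1-\langle\mathbf x,\hat s\mathbf x\rangle\big)\le\frac{\sigma^2}{3n^2}.\tag{10}$$
Note that the group $W$ does not depend on $n$.

### 3.3. The 3-regular case: independent sets

Let $I$ be an independent set in $G_n$, of density $(1-\kappa)/2$. Let $\gamma$ be uniform in $\Gamma_n$. For $w\in W$ define
$$f(w)=\mathbf 1_I(\gamma w),\qquad\epsilon_s(w)=1-\mathbf 1_I(\gamma w)-\mathbf 1_I(-\gamma w\hat s),\qquad\|w\|=E|f(w)-f(1)|.$$
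The law of $f$ is invariant under left translations, so $\|\cdot\|$ is symmetric and subadditive. Since $I$ is independent, $\epsilon_s(w)\ge0$. Also $E\epsilon_s(w)=\kappa$, and
$$f(w\hat s\hat s')-f(w)=\epsilon_s(w)-\epsilon_{s'}(w\hat s\hat s').\tag{11}$$
By Lemma 3.3, each $w\in W$ satisfies $\|w\|\le C_w\kappa$, where $C_w$ does not depend on $n$ or $I$.

Applying (11) along a zigzag path costs $2\kappa$ per translation step. The key point is that $2$ can be replaced by $4/3$ in at least one direction.

**Proposition 3.4.** *Given $\sigma$ and $\eta>0$, we can choose $R$, $m$ and $C$ so that, for every $n$ and every $I$, some $t\in\mathcal T$ satisfies*
$$\|t_B^n\|\le\big((\tfrac43+\eta)n+C\big)\kappa .$$

**Proof.** *Step 1: averaging.* The subgroup $N=T^B$ of $W$ is free abelian, with basis $u_z,v_z$ ($z\in B$). Let $\mu$ be the uniform measure on the elements of $N$ whose exponents all lie in $[-\ell,\ell]$. Put
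$$\bar f(w)=\int f(\nu w)\,d\mu(\nu),\qquad\bar\epsilon_s(w)=\int\epsilon_s(\nu w)\,d\mu(\nu),\qquad\phi(\nu)=\bar f(\nu)-\bar f(1)\quad(\nu\in N).$$
Write $X\approx Y$ if $E|X-Y|=O(\kappa/\ell)$. The implied constants may depend on $\sigma,R,m$ and the group elements involved, but not on $\ell,n,I$.

Translation by a fixed $\nu\in N$ changes $\mu$ by $O(1/\ell)$ in total variation. Hence $\bar\epsilon_s(\nu w)\approx\bar\epsilon_s(w)$. By (11) and Lemma 3.3, $\bar f(w)-\bar f(1)$ is a fixed signed sum of terms $\bar\epsilon_s(\cdot)$. It follows that $\bar f(\nu w)-\bar f(\nu)\approx\bar f(w)-\bar f(1)$, that is,
$$\bar f(\nu w)-\bar f(w)\approx\phi(\nu).\tag{12}$$
In particular, $\phi(\nu\nu')\approx\phi(\nu)+\phi(\nu')$.

Now let $w\in\{1,a\}^B\rtimes D$. Conjugation by $w$ preserves $N$ and $\mu$. By left invariance, the family $(\bar f(\nu w)-\bar f(w))_\nu$ has the same law as $(\phi(w^{-1}\nu w))_\nu$. So (12) gives the following symmetry.

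> **(S)** The expectation of a Lipschitz function of finitely many values of $\phi$ changes by $O(\kappa/\ell)$ if we invert any set of coordinates of $N$, or permute the coordinates by an element of $D$.

*Step 2: a single coordinate has little effect.* The argument here is similar to those used for metric cotype [9].

Put $U=\hat a\hat c$ and $V=\hat b\hat c$, and let $S$ be the set of endpoints of active $a$-edges. We may assume that $|S|\ge m$. For $z\in S$, the $z$-coordinate of $U^2$ is $u^2$. For $z\notin S$ it is a product of two loop labels, which either both lie in $A_5$ or include at most one nontrivial involution. Its order then divides $30$. Hence
$$U^{60}=u_S^{60}.\tag{13}$$
Since $E|\phi(U^{60})|\le\|U^{60}\|\le120\kappa$, property (S) gives
$$E\Big|\sum_{z\in S}\pm\phi(u_z)\Big|\le2\kappa+O(\kappa/\ell)$$
for every choice of signs. By the Khintchine and Cauchy–Schwarz inequalities, the average of $|\sum\pm\phi(u_z)|$ over the signs is at least $(2|S|)^{-1/2}\sum|\phi(u_z)|$. By (S), the numbers $E|\phi(u_z)|$, $z\in B$, agree up to $O(\kappa/\ell)$. Thus
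$$E|\phi(u_z)|\le3\kappa/\sqrt m+O(\kappa/\ell)\qquad(z\in B).\tag{14}$$
The same argument, with $V$ in place of $U$, gives (14) for $v_z$.

*Step 3: one average controls two directions.* Let $D_R$ be the set of the $2R+1$ elements of $D$ of length at most $R$. Let $\mathcal E\subset W$ consist of the words in $U^{\pm1},V^{\pm1}$ all of whose prefixes have position in $D_R$. The walk of such a word from $z$ stays within distance $R$ of $z$. So for $h\in\mathcal E$:

- if $z$ is within distance $R$ of a site, then $h_z$ lies in the finite group generated by the labels of that site;
- otherwise $h_z\in A$;
- if $z$ is at distance more than $R+1$ from $K$, then $h_z\in T$.

It follows that $\mathcal E$ meets only finitely many cosets $Nh$. Choose a set $\mathcal O\subset\mathcal E$ of representatives. Right multiplication by $U$ or $V$ gives bijections between the cosets at adjacent positions of $D_R$. So all positions carry the same number of cosets.

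Let $\mathcal O_a\subset\mathcal O$ consist of the representatives whose position $p$ satisfies $pa\in D_R$, and define $\mathcal O_b$ similarly. Both sets have size $\frac{2R}{2R+1}|\mathcal O|$. Right multiplication by $U$ permutes the cosets represented in $\mathcal O_a$. Define
$$\Xi=\frac1{|\mathcal O_a|}\sum_{h\in\mathcal O}\bar\epsilon_c(h).$$
Then $\Xi\ge0$ and $E\,\Xi=(1+\frac1{2R})\kappa$.

Let $h\in\mathcal O_a$ have position $p$. The $z$-coordinate of $hU^{60}h^{-1}$ is $h_z(U^{60})_{zp}h_z^{-1}$. By (13) and the list above, it equals $1$ if $z$ is within distance $R$ of a site. It always lies in $\{1,u^{60},u^{-60}\}$, and it equals $u^{60}$ for all but at most $k_1=|K|+2R+2$ vertices $z$. In particular $hU^{60}h^{-1}\in N$, and (12) and (14) give
$$E\big|\bar f(hU^{60})-\bar f(h)-60\,\phi(u_B)\big|\le360k_1\kappa/\sqrt m+O(\kappa/\ell).$$
On the other hand, (11) and $\epsilon_a\ge0$ give
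$$\bar f(hU^{60})-\bar f(h)\ge-\sum_{i=1}^{60}\bar\epsilon_c(hU^i).$$
Average this over $h\in\mathcal O_a$, replacing each $hU^i$ by the representative of its coset. We obtain $-\phi(u_B)\le\Xi$, up to an error of $L^1$-norm at most $6k_1\kappa/\sqrt m+O(\kappa/\ell)$.

The same argument with $V$ and $\mathcal O_b$ bounds $-\phi(v_B)$ by the same variable $\Xi$. Therefore
$$E\max\big(0,-\phi(u_B),-\phi(v_B)\big)\le\Big(1+\frac1{2R}+\frac{12k_1}{\sqrt m}+O(1/\ell)\Big)\kappa.\tag{15}$$

*Step 4: conclusion.* By (S), inequality (15) also holds with both signs reversed. For real $y,y'$ we have
$$\max(0,y,y')+\max(0,-y,-y')=\tfrac12\big(|y|+|y'|+|y-y'|\big).$$
Adding the two versions of (15), we find that $\sum_{t\in\mathcal T}E|\phi(t_B)|$ is at most four times the right side of (15).

Choose $R$ large, which fixes $k_1$. Then choose $m$ large, and then $\ell$ large. For every $n$ and $I$, some $t\in\mathcal T$ now satisfies $E|\phi(t_B)|\le(\frac43+\eta)\kappa$.

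Since $N$ is abelian, each increment $\bar f(t_B^{j+1})-\bar f(t_B^j)$ has the law of $\phi(t_B)$. Also, for $w\in N$,
$$E|\bar f(w)-f(w)|\le\max_{\nu\in\operatorname{supp}\mu}\|\nu\|\le C'\kappa,$$
where $C'$ does not depend on $w,n,I$. Summing the $n$ increments proves the proposition. ∎

**Proof of Theorem 2.** The lower bound on $\alpha_d(\delta)$ follows from Theorem 1(a). For the upper bound it suffices to treat $d=3$.

Fix $\sigma$ and $\eta$, and apply Proposition 3.4 to a largest independent set of $G_n$. Let $t$ be the translation it provides. Let $w\in W$ have trivial position, with all coordinates equal to the element in (9). Then $w$ is represented by $-\mathrm{Id}$. It is a product of $2r$ factors $t_B^{\pm n}$ and $2r+2$ elements that do not depend on $n$.

The vertices $\gamma$ and $-\gamma\hat c$ are adjacent, so $\|w\hat c\|=1-\kappa$. By subadditivity,
$$1\le\big(2r(\tfrac43+\eta)n+C''\big)\kappa,$$
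where $C''$ does not depend on $n$.

Given a small $\delta>0$, take $n=\lceil\sigma/\sqrt{3\delta}\rceil$. Then $\delta(G_n)\le\delta$ by (10), and $\frac12-\alpha(G_n)=\kappa/2$. Hence
$$\liminf_{\delta\to0}\frac{\frac12-\alpha_3(\delta)}{\sqrt\delta}\ge\frac{\sqrt3}{4(\frac43+\eta)\,r\sigma}.$$
By (7), the right side tends to $3\sqrt2/(8\pi)=c_*$ as $\sigma,\eta\to0$. ∎

**Proof of Corollary 4.** Let $\Theta_d$ be the expected maximum of $d$ exchangeable centered Gaussian variables with sum zero and total variance $1$. By (4),
$$\tfrac12-q_d(\delta-d)\sim\frac{\Theta_d}{\Theta}\,c_*\sqrt\delta\qquad(\delta\to0).$$
For $d\ge4$, the equality case of Theorem 2.2 gives $\Theta_d<\Theta$. Now apply Theorem 2. ∎

## Appendix

**Lemma A.1.** *Suppose that $p_i\in[0,1]$, $\theta_i\in[0,\pi/2]$, $\sum p_i^2\le9/4$ and $\sum(1-\cos\theta_i)=\delta\in(0,1]$. Then $\sum p_i\theta_i\le\frac94\theta_0$, where $\theta_0=\arccos(1-4\delta/9)$.*

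**Proof.** For $p\in[0,1]$ put
$$g(p)=\max_{0\le\theta\le\pi/2}\Big(p\theta-\frac{1-\cos\theta}{\sin\theta_0}\Big)=p\int_0^1\arcsin(py\sin\theta_0)\,dy.$$
Convexity of $\arcsin$ on $[0,1]$ gives $g(p)\le p^2g(1)$. Also $g(1)=\theta_0-4\delta/(9\sin\theta_0)\ge0$. Hence
$$\sum p_i\theta_i\le\frac{\delta}{\sin\theta_0}+\frac94g(1)=\frac94\theta_0 .\qquad∎$$

The next lemma is a stability version of Theorem 2.2, uniform in the number of variables. Merging cells goes back to [6], and the estimate against two competitors is adapted from [13].

**Lemma A.2.** *For each $n$, let $W_1^n,W_2^n,\dots$ be centered, jointly Gaussian variables, finitely many of them nonzero, whose variances are nonincreasing and sum to $1$. Suppose that $E\max_iW_i^n\to\Theta$. Then, for distinct $j,k\le3$,*
$$\operatorname{var}W_j^n\to\tfrac13,\qquad\operatorname{cov}(W_j^n,W_k^n)\to-\tfrac16 .$$

**Proof.** Pass to a subsequence along which all covariances converge. The limits are the covariances of a Gaussian sequence $(W_i)$ with total variance at most $1$. Since the $i$th variance is at most $1/i$, fourth moments give
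$$E\sup_{i>k}|W_i^n|\le(3/k)^{1/4},$$
and the same holds for the limit. Put $W_0=0$. Then $E\sup_{i\ge0}W_i=\Theta$. By the equality case of Theorem 2.2, it suffices to show that only finitely many $W_i$ are nonzero. Suppose not, so that $W_i\ne0$ for all $i\ge1$.

Almost surely $W_i\to0$, so the supremum is attained. Let $A_i$ be the event that $i$ is the first index attaining it. Let $m_i$ be the projection of $\mathbf 1_{A_i}$ onto the closed span of the $W_j$. Then $\Theta=\sum\langle m_i,W_i\rangle$. By (5) and the equality case of Cauchy–Schwarz, $m_i=\Theta W_i$, and equality holds in (5).

Applying (5) after merging two of the events gives $\langle W_i,W_j\rangle\le0$ for $i\ne j$. Since $\sum m_j=0$, we obtain
$$\sum_{j\ne i}|\langle W_i,W_j\rangle|=\|W_i\|_2^2.$$

Three nonzero vectors with nonpositive inner products cannot be collinear, so we may fix linearly independent $W_j,W_k$. For large $i$, the pair $(W_i-W_j,W_i-W_k)$ has density at most a constant $C$ that does not depend on $i$. Both components are nonnegative on $A_i$. So their sum $F$ satisfies $P(A_i\cap\{F\le y\})\le Cy^2/2$. Taking $y=\sqrt{P(A_i)/C}$, we get
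$$\frac{P(A_i)^{3/2}}{2\sqrt C}\le E[\mathbf 1_{A_i}F]=\Theta\langle W_i,F\rangle\le3\Theta\|W_i\|_2^2 .$$
On the other hand, Hölder's inequality gives $\Theta\|W_i\|_2^2=E[\mathbf 1_{A_i}W_i]\le P(A_i)^{5/6}\|W_i\|_6$. Gaussian norms are comparable, so
$$\|W_i\|_2=O\big(P(A_i)^{5/6}\big)=O\big(\|W_i\|_2^{10/9}\big).$$
This is impossible, since $0<\|W_i\|_2\to0$. ∎
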